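\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}

\title[Hyperquot schemes and shifted Yangians: a short proof]{Hyperquot schemes on curves and shifted Yangians: a short proof via tautological classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Hyperquot schemes of $n$-step flags of full rank subsheaves in a rank $r$ bundle on a smooth projective curve. Kaushik has proved two results about their cohomology:
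\begin{enumerate}
\item the Hecke operators satisfy the relations of a shifted Yangian of $\mathfrak{sl}_{n+1}$;
\item there are $rn$ commuting Yangian operators which generate the cohomology freely from the vacuum.
\end{enumerate}
We give a short proof of both, in which correspondences are never composed geometrically. The cohomology is spanned by tautological classes that have degree less than $r$ in each point. On these classes the adjoints of the $rn$ operators are substitutions of variables. Hence they commute, and one common eigenvector gives linear independence. The Yangian relations reduce to identities between rational functions in at most three variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quot schemes and representation theory}
Grojnowski \cite{Gro} and Nakajima \cite{Nak} built the cohomology of the Hilbert schemes of points on a surface by applying commuting creation operators to a vacuum vector. Marian and Negu\c{t} \cite{MN} did the same for Quot schemes of points on a curve, using operators from a shifted Yangian of $\mathfrak{sl}_2$. Kaushik \cite{Kau} extended their results to flags of subsheaves and to $\mathfrak{sl}_{n+1}$.

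The proof in \cite{Kau} realises products of operators on a series of auxiliary moduli spaces, and studies their components, singularities and exceptional divisors. In this article we prove the same theorems using only the spaces that define the operators. We begin with the statements.

\subsection{Hyperquot schemes and the Yangian relations}
Let $C$ be a smooth connected projective complex curve of genus $g$, with canonical class $K$, and put $H=H^*(C)$. Let $V$ be a vector bundle of rank $r\geq1$ on $C$. For $\vec d\in\mathbb{Z}^n$, let $Q_{\vec d}$ be the Hyperquot scheme of flags
\[
E_n\subseteq\dots\subseteq E_1\subseteq E_0=V,\qquad \operatorname{length}(V/E_k)=d_k .
\]
Set $d_0=0$. If $d_0\leq d_1\leq\dots\leq d_n$, then $Q_{\vec d}$ is smooth, irreducible and projective of dimension $rd_n$ (see \cite{MR}). Otherwise it is empty. We write $Q=\bigsqcup Q_{\vec d}$ and $H^*(Q)=\bigoplus H^*(Q_{\vec d})$, and denote the universal flag on $Q\times C$ by $\cE_\bullet$. For a bundle $\cE$, put
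\[
c(\cE,z)=\sum_t(-1)^tc_t(\cE)\,z^{\operatorname{rk}\cE-t}.
\]
We set $\cE_{n+1}=0$, so that $c(\cE_{n+1},z)=1$.

Fix $k\in\{1,\dots,n\}$ and let $\vec d'$ be obtained from $\vec d$ by adding $1$ to $d_k$. Let $Y$ be the $(n+1)$-step Hyperquot scheme parameterising a flag $E_\bullet\in Q_{\vec d}$ and a sheaf $E_{k+1}\subseteq F_k\subset E_k$ with $E_k/F_k$ of length one. It has maps
\[
\pi_-:Y\to Q_{\vec d},\qquad \pi_+:Y\to Q_{\vec d'},\qquad \pi_C:Y\to C,
\]
which forget $F_k$, forget $E_k$, and record the support of $E_k/F_k$. Let $\lambda$ be the first Chern class of the line bundle with fibres $E_k/F_k$. For $v\geq0$, define operators $H^*(Q)\to H^*(Q\times C)$ by
\begin{gather*}
e_k^{(v)}\alpha=(\pi_+\times\pi_C)_*(\lambda^v\pi_-^*\alpha),\qquad
f_k^{(v)}\alpha=(\pi_-\times\pi_C)_*(\lambda^v\pi_+^*\alpha),\\
m_k^{(v)}\alpha=c_v(\cE_k)\cdot\alpha .
\end{gather*}
Define classes $h_k^{(l)}$, equal to zero for $l<0$, by
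\[
h_k(z)=\sum_{l\geq0}h_k^{(l)}z^{-l-r\one_{k=n}}
=\frac{c(\cE_{k+1},z)\,c(\cE_{k-1},z+K)}{c(\cE_k,z)\,c(\cE_k,z+K)} .
\]
Here $\one_{k=n}$ is the Kronecker symbol. The letter $\delta$ denotes the class of the diagonal in $C\times C$.

\begin{thm}[Kaushik]\label{thm:yangian}
For $i,j\in\{1,\dots,n\}$ and $s,t,u\geq0$, the following relations hold. Operators whose superscripts involve $s$, $t$ and $u$ use a first, second and third copy of $C$, respectively.
\begin{align}
&[m_i^{(s)},m_j^{(t)}]=0,\tag{R1}\label{R1}\\
&[e_i^{(s+1)},e_i^{(t)}]-[e_i^{(s)},e_i^{(t+1)}]
 =-\delta\,\bigl(e_i^{(s)}e_i^{(t)}+e_i^{(t)}e_i^{(s)}\bigr),\tag{R2}\label{R2}\\
&[e_i^{(s)},e_{i-1}^{(t+1)}]-[e_i^{(s+1)},e_{i-1}^{(t)}]
 =-\delta\,e_i^{(s)}e_{i-1}^{(t)}\qquad(i>1),\tag{R3}\label{R3}\\
&[e_i^{(s)},e_j^{(t)}]=0\qquad(|i-j|>1),\tag{R4}\label{R4}\\
&[e_i^{(s)},[e_i^{(t)},e_j^{(u)}]]+[e_i^{(t)},[e_i^{(s)},e_j^{(u)}]]=0
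 \qquad(|i-j|=1),\tag{R5}\label{R5}\\
&[m_i^{(s)},e_j^{(t)}]
 =\one_{i=j}\,\delta\sum_{l=0}^{s-1}(-1)^{l+1}e_j^{(t+l)}m_i^{(s-l-1)},\tag{R6}\label{R6}\\
&[e_i^{(s)},f_j^{(t)}]=-\one_{i=j}\,\delta\,h_i^{(s+t+1-r\one_{i=n})}.\tag{R7}\label{R7}
\end{align}
So do the relations obtained from \eqref{R2}--\eqref{R6} by replacing $e$ with $f$ and reversing every product.
\end{thm}

With $\hbar$ in place of $-\delta$, these relations define the shifted Yangian $Y^r_\hbar(\mathfrak{sl}_{n+1})$ of \cite[Definition 3.1]{Kau}. This is the sense in which that algebra acts on $H^*(Q)$.

\begin{rem}
The reversal of \eqref{R3} has right side $-\delta f_{i-1}^{(t)}f_i^{(s)}$. In \cite{Kau} these two subscripts are interchanged, which is a misprint. Indeed, take $n=i=2$ and $s=t=0$, and act on $\lambda^{r-1}$ on $Q_{(1,1)}=\PP(V)$. The left side gives $0$, whereas $-\delta f_2^{(0)}f_1^{(0)}$ gives $-\delta^2$, which is non-zero for $g\neq1$.
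\end{rem}

\subsection{The commuting operators and the basis}
Let $Z$ be the skew-nested Quot scheme denoted $\mathcal{Z}^{k,n}_{\vec d}$ in \cite{Kau}. It parameterises a flag $E_\bullet\in Q_{\vec d}$, a point $p\in C$, and sheaves
\[
F_n\subseteq\dots\subseteq F_k,\qquad F_l\subset E_l,\qquad E_l/F_l\cong\mathbb{C}_p\quad(k\leq l\leq n).
\]
The maps $q_-,q_+:Z\to Q$ record the flags $E_\bullet$ and $(E_1,\dots,E_{k-1},F_k,\dots,F_n)$, and $q_C:Z\to C$ records $p$. Let $\cG_k$ be the rank $r-1$ bundle on $Z$ with fibres $\ker(E_k|_p\to E_k/F_k)$. Using the fundamental class of $Z$, define
\[
a_k^{(v)}\alpha=(q_+\times q_C)_*\bigl(c_v(\cG_k)\,q_-^*\alpha\bigr),\qquad
a_k(z)=\sum_{v=0}^{r-1}(-1)^va_k^{(v)}z^{r-1-v}.
\]

\begin{thm}[Kaushik]\label{thm:commute}
For $1\leq j,k\leq n$ and $0\leq u,v<r$, we have
\[
a_j^{(u)}a_k^{(v)}=a_k^{(v)}a_j^{(u)}:H^*(Q)\to H^*(Q\times C\times C),
\]
where on both sides $a_j^{(u)}$ uses the first copy of $C$ and $a_k^{(v)}$ the second.
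\end{thm}

For an operator $O:H^*(Q)\to H^*(Q\times C)$ and $\gamma\in H$, put $O(\gamma)\alpha=\int_C\gamma\cdot O\alpha$. Fix a homogeneous basis $\gamma_1,\dots,\gamma_{2g+2}$ of $H$. By Theorem \ref{thm:commute}, the endomorphisms $a_k^{(v)}(\gamma_i)$ supercommute. Choose an order on them. A \emph{monomial} is a product in this order in which no odd factor is repeated. Let $|0\rangle$ be the unit class of the point $Q_{\vec 0}$.

\begin{thm}[Kaushik]\label{thm:basis}
The monomials in the $a_k^{(v)}(\gamma_i)$, applied to $|0\rangle$, form a basis of $H^*(Q)$.
\end{thm}

Thus $H^*(Q)$ is identified with the free supercommutative algebra on $rn$ copies of $H$. By the dimension count in Lemma \ref{lem:Z}, the operator $a_k^{(v)}(\gamma)$ has cohomological degree $2v+\deg\gamma$. We obtain the known Betti numbers \cite{MR,Kau}, which are not used in our proofs.

\begin{cor}
We have
\[
\sum_{\vec d,\,j}\dim H^j(Q_{\vec d})\,t^{\vec d}z^j
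=\prod_{k=1}^n\prod_{v=0}^{r-1}
\frac{(1+t_k\cdots t_nz^{2v+1})^{2g}}{(1-t_k\cdots t_nz^{2v})(1-t_k\cdots t_nz^{2v+2})}.
\]
\end{cor}

\subsection{Related works}
\begin{enumerate}
\item The original proofs: The theorems above are from \cite{Kau}, and from \cite{MN} when $n=1$. We reuse some of the elementary geometry in those articles, with proofs. Lemma \ref{lem:Y} and formula \eqref{eq:whitney} come from \cite[Section 2]{MN}, where they serve to evaluate $[e,f]$ on the unit class. The equations and the case distinction in Lemma \ref{lem:Z} come from Kaushik's proof that $Z$ is smooth.

\item Residues and vertex operators: Describing Hecke operators by residues on a universal ring of tautological classes is an established method. See Negu\c{t} \cite[Section 4]{Neg} for affine Laumon spaces, and Hausel--Mellit--Minets--Schiffmann \cite{HMMS} and Mellit--Minets--Schiffmann--Vasserot \cite[Section 4]{MMSV} for surfaces. Proposition \ref{prop:residue} and Section \ref{sec:yangian} adapt this method to Hyperquot schemes. The formulas resemble the difference operators of \cite{GKLO}, and we check relations by normal ordering, as in \cite{FJ}.

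\item Other bases for $n=1$: Jindal and Lim \cite{JL} recover the action of \cite{MN} from the cohomological Hall algebra of torsion sheaves. They obtain a basis of ordered monomials in the $e^{(v)}(\gamma)$ with $v<r$. From their results, Lim and Oprea \cite{LO} derive a basis of monomials in tautological classes. Both bases differ from that of Theorem \ref{thm:basis}.
\end{enumerate}
What the present article adds is Propositions \ref{prop:span} and \ref{prop:adjoint}, and the deduction of Theorems \ref{thm:commute} and \ref{thm:basis} from them. They take the place of the decomposition of the diagonal, the commutators $[f,a]$ and the divisor computations in \cite{Kau}.

\subsection{Organisation of the article}
Section \ref{sec:geometry} describes $Y$ and $Z$ as zero loci, computes $e$ and $f$ on tautological classes, and shows that such classes span. Section \ref{sec:yangian} proves Theorem \ref{thm:yangian}. Section \ref{sec:basis}, which does not depend on Section \ref{sec:yangian}, proves Theorems \ref{thm:commute} and \ref{thm:basis}. Apart from the facts about $Q_{\vec d}$ recalled above, we use only standard intersection theory.

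\subsection{Notations and conventions}
Cohomology has rational coefficients, tensor products follow the sign rule, and pull-backs are often omitted. Given a factor of $C^\ell$, an operator $H^*(Q)\to H^*(Q\times C)$ extends to an $H^*(C^\ell)$-linear endomorphism of $H^*(Q\times C^\ell)$. Products of operators are compositions of these endomorphisms. The operators $e,f,m,a$ are even, so no signs arise.

Adjoints are taken for the non-degenerate pairing $\int_Q\alpha\beta\in H^*(C^\ell)$. By the projection formula, $f_k^{(v)}$ is adjoint to $e_k^{(v)}$, and $m_k^{(v)}$ is self-adjoint. Recall also that $\delta^2=-\delta K$, and that $\delta\cdot\beta$ depends only on the restriction of $\beta$ to the diagonal.

The symbol $\Res_x$ denotes the coefficient of $x^{-1}$. Ratios of Chern polynomials are expanded in decreasing powers of the variable. A fraction in two variables is expanded in decreasing powers of the \emph{variable written first}:
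\[
\frac1{y-x}=\sum_{l\geq0}x^ly^{-l-1}.
\]
In particular $\frac1{y-x}\neq-\frac1{x-y}$. For a Laurent series $w$ in $x^{-1}$, we have
\begin{equation}\label{eq:cauchy}
\Res_x\frac{w(x)}{y-x}=w(y)_{<0},\qquad \Res_x\frac{w(x)}{x-y}=w(y)_{\geq0},
\end{equation}
where the subscripts select the negative and the non-negative powers of $y$.

\section{Geometry of the Correspondences and Tautological Classes}\label{sec:geometry}

\subsection{Projective bundles}
Let $\cE$ be a rank $r$ bundle on a smooth projective variety $X$. Let $\sigma:\PP(\cE)\to X$ be its bundle of one-dimensional quotients, with tautological sequence $0\to\cG\to\cE\to\cL\to0$ and $\lambda=c_1(\cL)$. The classes $\lambda^v$ with $0\leq v<r$ form a basis of $H^*(\PP(\cE))$ over $H^*(X)$. So do the classes $c_v(\cG)=(-\lambda)^v+\cdots$. For $w\in H^*(X)[x]$, the formula for Segre classes reads
\begin{equation}\label{eq:segre}
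\sigma_*w(\lambda)=\Res_x\frac{w(x)}{c(\cE,x)}.
\end{equation}
For the bundle of lines $\cL\subseteq\cE$, the same formula holds with a factor $(-1)^{r-1}$. On $\PP(\cE)$ we have $c(\cG,y)=c(\cE,y)/(y-\lambda)$, so
\begin{equation}\label{eq:remainder}
\sigma_*\bigl(c(\cG,y)\,w(\lambda)\bigr)=\Res_x\frac{c(\cE,y)\,w(x)}{(y-x)\,c(\cE,x)}.
\end{equation}
If $\deg w<r$, then $w(x)/c(\cE,x)$ contains only negative powers of $x$. Hence \eqref{eq:cauchy} gives
\begin{equation}\label{eq:reproduce}
\sigma_*\bigl(c(\cG,y)\,w(\lambda)\bigr)=w(y)\qquad\text{if }\deg w<r.
\end{equation}

We also use the following fact \cite[Proposition 14.1]{Ful}. If a section of a vector bundle on a smooth variety vanishes in the expected codimension, then the class of its zero scheme is the top Chern class of the bundle.

\subsection{The Hyperquot scheme $Y$}
A flat family of length one sheaves on $C$ over a scheme $X$ is a line bundle $\cL$ on the graph $\Gamma\subset X\times C$ of a map $X\to C$. Suppose that $\cF\subset\cE$ are bundles on $X\times C$ with this quotient. Then $[\cF]=[\cE]-[\cL]+[\cL(-\Gamma)]$ in $K$-theory, and the class of $\Gamma$ is the pull-back of $\delta$. Therefore
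\begin{equation}\label{eq:whitney}
c(\cF,z)=c(\cE,z)\Bigl(1+\frac{\delta}{z-\lambda}\Bigr),\qquad\lambda=c_1(\cL).
\end{equation}

\begin{lem}\label{lem:Y}
With $\cE_\bullet$ denoting the universal flag on the target of each map,
\begin{align*}
(\pi_-\times\pi_C)_*\lambda^v&=\Res_x\,x^v\,\frac{c(\cE_{k+1},x)}{c(\cE_k,x)},\\
(\pi_+\times\pi_C)_*\lambda^v&=-\Res_x\,x^v\,\frac{c(\cE_{k-1},x+K)}{c(\cE_k,x+K)}.
\end{align*}
\end{lem}

\begin{proof}
If $Y$ is empty and the target is not, then the two bundles in the fraction coincide, and both sides vanish. So assume that $Y$ is non-empty. The following descriptions hold in families, with $p$ replaced by a graph.

Given $(E_\bullet,p)\in Q_{\vec d}\times C$, a choice of $F_k$ is a one-dimensional quotient of $E_k|_p$ that kills the image of $E_{k+1}|_p$. Thus $Y$ is the zero scheme of $\cE_{k+1}\to\cL$ on $\PP(\cE_k)$. Its codimension is $r$ if $k<n$ and $0$ if $k=n$, as expected. Its class is therefore $c(\cE_{k+1},\lambda)$, and \eqref{eq:segre} gives the first formula.

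Given a point of $Q_{\vec d'}\times C$ with $k$-th sheaf $F_k$, a choice of $E_k$ is a line in $F_k(p)/F_k=(F_k\otimes\omega_C^{-1})|_p$ that maps to zero in $(E_{k-1}\otimes\omega_C^{-1})|_p$. Thus $Y$ is the zero scheme of $\cL\to\cE_{k-1}\otimes\omega_C^{-1}$ on the bundle of lines in $\cE_k\otimes\omega_C^{-1}$. Its codimension is $r$, so its class is $(-1)^rc(\cE_{k-1},\lambda+K)$. The version of \eqref{eq:segre} for lines gives the second formula.
\end{proof}

\subsection{The skew-nested Quot scheme $Z$}
Let $\PP$ be the fibre product of $\PP(\cE_k),\dots,\PP(\cE_n)$ over $Q_{\vec d}\times C$. Denote its tautological sequences by $0\to\cG_l\to\cE_l\to\cL_l\to0$, and put $\lambda_l=c_1(\cL_l)$.

\begin{lem}\label{lem:Z}
Suppose that $Q_{\vec d}$ is non-empty. Then $Z$ is a closed subscheme of $\PP$ of pure dimension $r(d_n+1)$, with class $\prod_{l=k+1}^nc(\cG_l,\lambda_{l-1})$.
\end{lem}

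\begin{proof}
The space $\PP$ parameterises $E_\bullet$, $p$ and the sheaves $F_l\subset E_l$, without the conditions $F_l\subseteq F_{l-1}$. These conditions say that the compositions
\[
\cG_l\to\cE_l\to\cE_{l-1}\to\cL_{l-1}\qquad(k<l\leq n)
\]
vanish. The expected dimension is $\dim\PP-(n-k)(r-1)=r(d_n+1)$, so it suffices to bound $\dim Z$ by this number.

The data $(E_1,\dots,E_k,p,F_k)$ vary in dimension $r(d_k+1)$. Now choose the pairs $(E_l,F_l)$ for $l=k+1,\dots,n$ in turn. If $E_l\not\subseteq F_{l-1}$, then $F_l=E_l\cap F_{l-1}$ is forced, and $E_l$ lies in a Quot scheme of $E_{l-1}$ of dimension $r(d_l-d_{l-1})$. If $E_l\subseteq F_{l-1}$, then $E_l$ lies in a Quot scheme of $F_{l-1}$ of dimension $r(d_l-d_{l-1}-1)$, and $F_l$ in a $\PP^{r-1}$. So step $l$ adds at most $r(d_l-d_{l-1})$ to the dimension.
\end{proof}

\subsection{The universal ring of tautological classes}
Let $\Lambda$ be the free supercommutative $\QQ$-algebra on symbols $c_{k,t,i}$, for $1\leq k\leq n$, $t\geq1$ and $1\leq i\leq 2g+2$, where $c_{k,t,i}$ has the parity of $\gamma_i$. Put
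\[
M_k(z)=z^r+\sum_{t,i}(c_{k,t,i}\otimes\gamma_i)\,z^{r-t}\in(\Lambda\otimes H)((z^{-1})),
\]
and let $M_0(z)=c(V,z)$ and $M_{n+1}(z)=1$. A homomorphism out of $\Lambda$ is specified by the images of $M_1,\dots,M_n$, which may be any even series with leading term $z^r$.

In particular, $M_k(z)\mapsto c(\cE_k,z)$ defines homomorphisms $\Lambda\to H^*(Q_{\vec d})$. We write $\ov P$ for the collection of the images of $P\in\Lambda$ for all $\vec d$. Formulas involving $\ov P$ are read one component at a time.

From now on each formal variable is attached to a copy of $C$. Different variables have different copies unless we say otherwise. We write $\delta_{xz}$ for the diagonal class of the copies of $x$ and $z$, or just $\delta$ when there are only two copies. Following \eqref{eq:whitney}, define an $H[x]$-algebra automorphism $T_k(x)$ of $(\Lambda\otimes H)[x]$ by
\[
T_k(x)M_k(z)=M_k(z)\Bigl(1+\frac{\delta_{xz}}{z-x}\Bigr),\qquad T_k(x)M_j(z)=M_j(z)\quad(j\neq k).
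\]
Extend it linearly over any further variables and copies of $H$. The multipliers do not involve $\Lambda$, so \emph{all these automorphisms commute}. Finally, put
\[
A_k(x)=-\frac{M_{k-1}(x+K)}{M_k(x+K)},\qquad B_k(x)=\frac{M_{k+1}(x)}{M_k(x)}.
\]

\begin{prop}\label{prop:residue}
For all $P\in\Lambda$,
\[
e_k^{(v)}\ov P=\Res_x\,x^v\,\ov{A_k(x)\,T_k(x)^{-1}P},\qquad
f_k^{(v)}\ov P=\Res_x\,x^v\,\ov{B_k(x)\,T_k(x)P}.
\]
\end{prop}

\begin{proof}
On $Y$ we have
\[
\pi_-^*\ov P=(\pi_+\times\pi_C)^*\,\ov{T_k(x)^{-1}P}\,\big|_{x=\lambda},\qquad
\pi_+^*\ov P=(\pi_-\times\pi_C)^*\,\ov{T_k(x)P}\,\big|_{x=\lambda}.
\]
Indeed, in each equation both sides are ring homomorphisms in $P$, and they agree on the series $M_j(z)$ by \eqref{eq:whitney}. Now apply the projection formula and Lemma \ref{lem:Y}.
\end{proof}

To compose these formulas we need the action of $T_i$ on $A_j$ and $B_j$. Expanding in powers of $\delta$ and using $\delta^2=-\delta K$, we find
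\begin{equation}\label{eq:inverse}
\Bigl(1-\frac\delta{y-x}\Bigr)^{-1}=1+\frac\delta{(y+K)-x},\qquad
\Bigl(1+\frac\delta{y-x}\Bigr)^{-1}=1-\frac\delta{y-(x+K)}.
\end{equation}
Put $\epsilon_{ij}=\one_{i=j}-\one_{i+1=j}$. The definitions and the first identity in \eqref{eq:inverse} give
\begin{equation}\label{eq:exchange}
\begin{aligned}
T_i(x)A_j(y)&=\Bigl(1-\frac\delta{y-x}\Bigr)^{\epsilon_{ij}}A_j(y),\\
T_i(x)B_j(y)&=\Bigl(1+\frac\delta{y-x}\Bigr)^{-\epsilon_{ji}}B_j(y).
\end{aligned}
\end{equation}

\subsection{Tautological generation in bounded degree}
Define
\[
S_k(y)=T_k(y)\,T_{k+1}(y)\cdots T_n(y).
\]
This substitution changes the ratio $M_k/M_{k-1}$ and none of the other ratios $M_j/M_{j-1}$ with $j\leq n$. One may think of it as adding a point of weight $y$ to the torsion sheaf $E_{k-1}/E_k$. Let
\[
\Lambda_{<r}=\{P\in\Lambda:\ \deg_yS_k(y)P<r\text{ for }k=1,\dots,n\}.
\]

\begin{prop}\label{prop:span}
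For every $\vec d$, the map $\Lambda_{<r}\to H^*(Q_{\vec d})$ is surjective.
\end{prop}

\begin{proof}
We first claim that if $P\in\Lambda_{<r}$ and $v<r$, then
\[
P'=\Res_x\,x^vA_n(x)\,T_n(x)^{-1}P\quad\text{lies in }\Lambda_{<r}\otimes H.
\]
For $k<n$, the automorphism $S_k(y)$ fixes $A_n(x)$ and commutes with $T_n(x)$. Hence $\deg_yS_k(y)P'<r$.

For $k=n$, consider the polynomial $G(x,y)=T_n(x)^{-1}T_n(y)P$, which has degree $<r$ in $y$. Since $\delta G$ becomes $\delta P$ at $x=y$, we can write $\delta G=\delta P+(x-y)G_1$, where $G_1$ is a polynomial of degree $<r$ in $y$. By \eqref{eq:exchange} and \eqref{eq:cauchy},
\begin{align*}
S_n(y)P'&=\Res_x\,x^vA_n(x)\Bigl(1-\frac\delta{x-y}\Bigr)G\\
&=\Res_x\bigl(x^vA_n(x)(G-G_1)\bigr)-\delta P\cdot\bigl(y^vA_n(y)\bigr)_{\geq0}.
\end{align*}
The series $A_n(y)$ has degree $0$, so both terms have degree $<r$ in $y$. This proves the claim.

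Now let $Q_{\vec d}$ be non-empty and induct on $n+d_n$, the case $n=0$ being a point. If $d_n=d_{n-1}$, then $Q_{\vec d}=Q_{(d_1,\dots,d_{n-1})}$. The space $\Lambda_{<r}$ for $n-1$ is contained in the one for $n$, because $T_n$ fixes $M_1,\dots,M_{n-1}$. So the induction hypothesis applies.

If $d_n>d_{n-1}$, take $Y=\PP(\cE_n)$ over $Q_{(d_1,\dots,d_{n-1},d_n-1)}\times C$. The map $\pi_+:Y\to Q_{\vec d}$ is surjective, since a non-zero torsion sheaf has a subsheaf of length one. The two varieties have the same dimension, so $\pi_{+*}\pi_+^*$ is a non-zero scalar and $\pi_{+*}$ is surjective. Hence $H^*(Q_{\vec d})$ is spanned by classes $e_n^{(v)}(\gamma)\alpha$ with $v<r$. By induction, $\alpha$ is the image of some $P\in\Lambda_{<r}$. Proposition \ref{prop:residue} and the claim finish the proof.
\end{proof}

\section{The Yangian Relations}\label{sec:yangian}

We prove Theorem \ref{thm:yangian}. Relation \eqref{R1} holds because Chern classes commute. The reversed relations are the adjoints of \eqref{R2}--\eqref{R6}. So it remains to prove \eqref{R2}--\eqref{R7}, and by Proposition \ref{prop:span} we may test these on the classes $\ov P$.

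On each component of $Q$, the series $\ov{A_k(x)}$ and $\ov{B_k(x)}$ are Laurent \emph{polynomials}, because classes of positive degree are nilpotent. Thus all residues below are finite sums, and may be taken in any order.

\subsection{The quadratic $e,e$ relations: \eqref{R2}, \eqref{R3} and \eqref{R4}}
Apply Proposition \ref{prop:residue} repeatedly, and move the substitutions to the right using \eqref{eq:exchange}. This gives
\begin{equation}\label{eq:product}
e_{i_1}^{(s_1)}\cdots e_{i_\ell}^{(s_\ell)}\ov P
=\Res_{x_1,\dots,x_\ell}\ N\cdot\prod_{a<b}\Bigl(1-\frac{\delta_{x_ax_b}}{x_b-x_a}\Bigr)^{-\epsilon_{i_ai_b}},
\end{equation}
where
\[
N=\prod_ax_a^{s_a}\,\ov{A_{i_a}(x_a)}\ \cdot\ \ov{T_{i_1}(x_1)^{-1}\cdots T_{i_\ell}(x_\ell)^{-1}P}.
\]
Call the product over $a<b$ in \eqref{eq:product} the \emph{kernel}. If we permute the operators, each keeping its variable and its copy of $C$, then $N$ does not change. Raising $s_a$ by one multiplies $N$ by $x_a$. So it suffices to check identities between kernels.

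Attach $x$ to the superscript $s$ and $y$ to the superscript $t$. Relation \eqref{R2} follows from
\[
(x-y+\delta)\Bigl(1-\frac\delta{y-x}\Bigr)^{-1}=x-y=(x-y-\delta)\Bigl(1-\frac\delta{x-y}\Bigr)^{-1}.
\]
The products $e_i^{(s)}e_{i-1}^{(t)}$ and $e_{i-1}^{(t)}e_i^{(s)}$ have kernels $1$ and $1-\frac\delta{x-y}$. Thus \eqref{R3} follows from $(y-x)\frac\delta{x-y}=-\delta$. In \eqref{R4} both kernels are $1$.

\subsection{The cubic Serre relations: \eqref{R5}}
Abbreviate $e_i^{(s)},e_i^{(t)},e_j^{(u)}$ to $X_1,X_2,W$, and attach to them the variables $x_1,x_2,y$. The left side of \eqref{R5} is the sum of
\begin{equation}\label{eq:half}
X_1X_2W-2X_1WX_2+WX_1X_2
\end{equation}
and the same expression with $1$ and $2$ exchanged. For $a=1,2$, put
\[
\theta_a=\frac{\delta_{x_ay}}{x_a-y}\quad\text{if }j=i-1,\qquad\qquad
\theta_a=-\frac{\delta_{x_ay}}{y-x_a}\quad\text{if }j=i+1.
\]
The three kernels in \eqref{eq:half} share the factor $\bigl(1-\frac{\delta_{x_1x_2}}{x_2-x_1}\bigr)^{-1}$. In the two cases, the remaining factors add up to
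\[
1-2(1-\theta_2)+(1-\theta_1)(1-\theta_2)\quad\text{and}\quad(1+\theta_1)(1+\theta_2)-2(1+\theta_1)+1.
\]
Both expressions equal $\theta_2-\theta_1+\theta_1\theta_2$. In both cases $(x_a-y)\theta_a=\delta_{x_ay}$, and $\theta_a$ is a multiple of $\delta_{x_ay}$. Hence
\[
(x_1-x_2)\theta_1\theta_2=\delta_{x_1y}\theta_2-\delta_{x_2y}\theta_1=\delta_{x_1x_2}(\theta_2-\theta_1).
\]
All the series lie in one ring of iterated Laurent series, with $x_2\gg x_1\gg y$ in the first case and $y\gg x_2\gg x_1$ in the second. So we may divide by $x_2-x_1$ to get
\[
\theta_2-\theta_1+\theta_1\theta_2=\Bigl(1-\frac{\delta_{x_1x_2}}{x_2-x_1}\Bigr)(\theta_2-\theta_1).
\]
Therefore \eqref{eq:half} has total kernel $\theta_2-\theta_1$. Exchanging $1$ and $2$ changes its sign, which proves \eqref{R5}.

\subsection{The $e,m$ relations: \eqref{R6}}
Let $m_i(z)$ be multiplication by $c(\cE_i,z)$. By the projection formula, $[m_i(z),e_j^{(t)}]$ is obtained from the definition of $e_j^{(t)}$ by replacing $\lambda^t$ with
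\[
\lambda^t\bigl(\pi_+^*c(\cE_i,z)-\pi_-^*c(\cE_i,z)\bigr)
=\one_{i=j}\,\delta\sum_{l\geq0}\lambda^{t+l}z^{-l-1}\,\pi_-^*c(\cE_i,z).
\]
The equality is \eqref{eq:whitney}. Taking the coefficient of $(-1)^sz^{r-s}$ gives \eqref{R6}.

\subsection{The $e,f$ relations: \eqref{R7}}
Proposition \ref{prop:residue} and \eqref{eq:exchange} give
\[
[e_i^{(s)},f_j^{(t)}]\ov P=\Res_{x,y}\ D\cdot x^sy^t\,\ov{A_i(x)B_j(y)\,T_i(x)^{-1}T_j(y)P},
\]
where
\[
D=\Bigl(1+\frac\delta{y-x}\Bigr)^{\epsilon_{ji}}-\Bigl(1-\frac\delta{x-y}\Bigr)^{\epsilon_{ji}}.
\]
If $i\notin\{j,j+1\}$, then $D=0$.

If $i=j$, then $D=\delta\bigl(\frac1{y-x}+\frac1{x-y}\bigr)$. By \eqref{eq:cauchy}, taking the residue in $y$ sets $y=x$, and the factor $\delta$ identifies the two copies of $C$. The substitutions then cancel, and $\ov{A_i(x)B_i(x)}=-h_i(x)$. The result is
\[
-\delta\,\Res_x\,x^{s+t}h_i(x)\,\ov P=-\delta\,h_i^{(s+t+1-r\one_{i=n})}\,\ov P.
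\]

If $i=j+1$, then $D=-\delta\bigl(\frac1{y-(x+K)}+\frac1{(x+K)-y}\bigr)$ by \eqref{eq:inverse}. Now the residue in $y$ sets $y=x+K$. Since $A_{j+1}(x)B_j(x+K)=-1$ on the diagonal, we are left with a polynomial in $x$, whose residue is zero. This proves \eqref{R7}, and with it Theorem \ref{thm:yangian}.\qed

\section{The Natural Basis of the Cohomology}\label{sec:basis}

The adjoint of $a_k(z)$ is the operator
\[
a_k^*(z)\alpha=(q_-\times q_C)_*\bigl(c(\cG_k,z)\,q_+^*\alpha\bigr).
\]
We first identify it with a substitution. Theorems \ref{thm:commute} and \ref{thm:basis} then follow in three steps.

\begin{prop}\label{prop:adjoint}
If $P\in\Lambda_{<r}$, then $a_k^*(z)\ov P=\ov{S_k(z)P}$.
\end{prop}

\begin{proof}
In this proof all variables share the copy of $C$ that records $p$. As in Proposition \ref{prop:residue}, formula \eqref{eq:whitney} shows that $q_+^*\ov P$ is the restriction to $Z\subseteq\PP$ of $\ov{T_k(\lambda_k)\cdots T_n(\lambda_n)P}$. By this we mean the value at $x_l=\lambda_l$ of the polynomial $\ov{T_k(x_k)\cdots T_n(x_n)P}$, whose coefficients lie in $H^*(Q_{\vec d}\times C)$. Write $\lambda_{k-1}=z$. By Lemma \ref{lem:Z}, the class $a_k^*(z)\ov P$ is the push-forward from $\PP$ to $Q_{\vec d}\times C$ of
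\begin{equation}\label{eq:integrand}
\prod_{l=k}^nc(\cG_l,\lambda_{l-1})\cdot\ov{T_k(\lambda_k)\cdots T_n(\lambda_n)P}.
\end{equation}

We push forward along $\PP(\cE_n),\PP(\cE_{n-1}),\dots,\PP(\cE_k)$ in turn. We claim that, when we reach $\PP(\cE_l)$, the class has become
\[
\prod_{j=k}^lc(\cG_j,\lambda_{j-1})\cdot\ov{T_k(\lambda_k)\cdots T_{l-1}(\lambda_{l-1})\,S_l(\lambda_l)P}.
\]
For $l=n$ this is \eqref{eq:integrand}. Since $P\in\Lambda_{<r}$, the last factor is a polynomial of degree $<r$ in $\lambda_l$. By \eqref{eq:reproduce}, the push-forward along $\PP(\cE_l)$ removes the factor $c(\cG_l,\lambda_{l-1})$ and replaces $\lambda_l$ with $\lambda_{l-1}$. For $l>k$ this gives the claim for $l-1$, because $T_{l-1}(y)S_l(y)=S_{l-1}(y)$. For $l=k$ it gives $\ov{S_k(z)P}$.
\end{proof}

\subsection{Step I: Linear independence}
We construct a common eigenvector of the $S_k(z)$. It is a version of the classical generating function of the monomial symmetric functions, written in terms of power sums \cite[I.4]{Mac}. For $\psi\in H[z]$, define
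\[
\mathsf p_k(\psi)=\int_C\Res_z\Bigl(\psi(z)-\frac K2\psi'(z)\Bigr)\log\frac{M_k(z)}{M_{k-1}(z)}\ \in\Lambda .
\]
For $j\neq k$, the substitution $S_j(x)$ fixes the logarithm. For $j=k$ it adds to it
\[
\log\Bigl(1+\frac\delta{z-x}\Bigr)=\frac\delta{z-x}+\frac{\delta K}{2(z-x)^2}.
\]
Applying $\int_C\Res_z$ to the product of this series with a polynomial $w(z)$ gives $w(x)+\frac K2w'(x)$. Since $K^2=0$, we obtain
\begin{equation}\label{eq:powersum}
S_j(x)\,\mathsf p_k(\psi)=\mathsf p_k(\psi)+\one_{j=k}\,\psi(x).
\end{equation}

Let $\gamma_i^\vee$ be the basis of $H$ with $\int_C\gamma_i^\vee\gamma_j=\one_{i=j}$. For each operator $a_k^{(v)}(\gamma_i)$, take a supercommuting variable $\xi_{k,v,i}$ with the parity of $\gamma_i$. Extend all maps to power series in these variables, and define the even elements
\[
\phi_k(z)=1+\sum_{v=0}^{r-1}\sum_i(-1)^v\xi_{k,v,i}\,\gamma_i^\vee z^{r-1-v},\qquad
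\Omega=\exp\sum_{k=1}^n\mathsf p_k(\log\phi_k)\in\Lambda[[\xi]].
\]
By \eqref{eq:powersum},
\[
S_k(z)\,\Omega=\phi_k(z)\,\Omega .
\]
As $\deg_z\phi_k<r$, every coefficient of $\Omega$ lies in $\Lambda_{<r}$. Proposition \ref{prop:adjoint} therefore gives $a_k^*(z)\ov\Omega=\phi_k(z)\ov\Omega$.

Define a linear map $\Phi:H^*(Q)\to\QQ[[\xi]]$ by $\Phi(\alpha)=\int_Q\ov\Omega\cdot\alpha$. On $Q_{\vec0}$ we have $\cE_0=\dots=\cE_n$, so all the $\ov{\mathsf p_k(\psi)}$ vanish there and $\Phi(|0\rangle)=1$. By adjunction,
\[
\int_Q\ov\Omega\cdot a_k(z)\alpha=\phi_k(z)\,\Phi(\alpha).
\]
Take the coefficient of $z^{r-1-v}$ and integrate against $\gamma_i$. For homogeneous $\alpha$ we get
\[
\Phi\bigl(a_k^{(v)}(\gamma_i)\alpha\bigr)=\pm\Bigl(\xi_{k,v,i}+(-1)^v\one_{v=r-1}\int_C\gamma_i\Bigr)\Phi(\alpha).
\]
So $\Phi$ sends each vector in Theorem \ref{thm:basis} to plus or minus the corresponding monomial in the $\xi_{k,v,i}$, up to terms of lower degree in $\xi$. Hence these vectors are linearly independent.

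\subsection{Step II: Span}
We show by induction on $d_n$ that $H^*(Q_{\vec d})$ is spanned by arbitrary products of the $a_k^{(v)}(\gamma_i)$ applied to $|0\rangle$. This is clear for $\vec d=\vec 0$. Otherwise, let $k$ be the least index with $d_k=d_n$, and obtain $\vec b$ from $\vec d$ by subtracting $1$ from each of $d_k,\dots,d_n$.

On the correspondence $Z$ from $Q_{\vec b}$ to $Q_{\vec d}$ we have $E_k=\dots=E_n$ and $F_k=\dots=F_n$. Thus $Z=\PP(\cE_k)$ over $Q_{\vec b}\times C$. As in the proof of Proposition \ref{prop:span}, the map $q_{+*}$ is surjective. The classes $c_v(\cG_k)$ form a basis of $H^*(Z)$ over $H^*(Q_{\vec b}\times C)$, so
\[
H^*(Q_{\vec d})=\sum_{v,i}a_k^{(v)}(\gamma_i)\,H^*(Q_{\vec b}).
\]
This completes the induction.

\subsection{Step III: Commutativity}
Let $P\in\Lambda_{<r}$. Since the substitutions commute, the coefficients of $S_k(z)P$ lie in $\Lambda_{<r}\otimes H$. We may therefore apply Proposition \ref{prop:adjoint} twice:
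\[
a_j^*(y)\,a_k^*(z)\,\ov P=\ov{S_j(y)S_k(z)P}=\ov{S_k(z)S_j(y)P}=a_k^*(z)\,a_j^*(y)\,\ov P.
\]
By Proposition \ref{prop:span}, the operators $a_j^*(y)$ and $a_k^*(z)$ commute on all of $H^*(Q)$. Taking adjoints proves Theorem \ref{thm:commute}.

It follows that every product in Step II is zero or, up to sign, a monomial. Together with Step I, this proves Theorem \ref{thm:basis}.\qed

\begin{rem}
The same formulas show that the $a_k^{(v)}$ are Yangian operators. Put $e_k(z)=\sum_ve_k^{(v)}z^{-v-1}$, and define $f_k(z)$ likewise. Let $\Delta$ be the small diagonal of $C^{n-k+1}$. The following identity is stated in a remark of \cite{Kau}:
\[
[\cdots[[e_k(z)m_k(z),e_{k+1}^{(0)}],e_{k+2}^{(0)}],\dots,e_n^{(0)}]=\Delta_*\,a_k(z).
\]
Here $e_k(z)$ and $m_k(z)$ share one copy of $C$. To prove it, push \eqref{eq:integrand} forward using \eqref{eq:remainder}. For any $P\in\Lambda$, with $x_{k-1}=z$ and a single copy of $C$, this gives
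\[
a_k^*(z)\ov P=\Res_{x_k,\dots,x_n}\ c(\cE_k,z)\prod_{l=k}^n\frac{\ov{B_l(x_l)}}{x_{l-1}-x_l}\cdot\ov{T_k(x_k)\cdots T_n(x_n)P}.
\]
The adjoint of the iterated commutator is $[f_n^{(0)},\dots,[f_{k+1}^{(0)},m_k(z)f_k(z)]\cdots]$. By Proposition \ref{prop:residue} and \eqref{eq:exchange}, the bracket with $f_l^{(0)}$ contributes $B_l(x_l)$, the substitution $T_l(x_l)$, and the factor
\[
\Bigl(1+\frac{\delta_{x_{l-1}x_l}}{x_{l-1}-x_l}\Bigr)-1=\frac{\delta_{x_{l-1}x_l}}{x_{l-1}-x_l}.
\]
We obtain the same residue multiplied by $\prod_{l>k}\delta_{x_{l-1}x_l}=[\Delta]$, as required.
\end{rem}

\end{document}
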